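\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Singleton-type bounds at capacity, and the near-optimality of random codes for average-radius list-decoding and list-recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
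The Singleton-type bound for list-decoding shows that lists of size $L$ cost $r/L$ in rate at radius $r$. This cost is measured from $1-r$, which lies above the $q$-ary capacity, so the bound says nothing once $L$ exceeds $\log_2q$. This paper studies the cost measured from the true capacity, for average-radius list-decoding and list-recovery. Zhang and Shangguan recently proved that for list-decoding it is of order $1/L$ and asked for the leading coefficient. Their lower bound on the coefficient tends to zero both for large alphabets and at high noise.

We prove a Singleton-type bound at capacity which shows that the cost is $(r+O_r(1/\log q))/L$, however large $L$ is compared with $q$. Thus random codes have asymptotically optimal list size over large alphabets.

Moreover, for every fixed alphabet, including the binary one, we show that random codes have optimal list size up to a factor $2+o(1)$ at high noise. For input lists of size $\ell$ and radius $(1-\ell/q)(1-\eta)$, the cost lies between $(\frac12-o(1))\log_q\binom q\ell/L$ and $\log_q\binom q\ell/L$ as $\eta\to0$ and $\eta^2L\to\infty$. The proof builds the center of a bad list from $\Theta(\eta^{-2})$ codewords, which are chosen one at a time at no loss in rate.
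\end{abstract}

\section{Introduction}
List-decoding goes back to Elias \cite{Eli57} and Wozencraft \cite{Woz58}. The decoder may answer with several codewords, and in return it tolerates more errors than a unique decoder does. In list-recovery, which arose in the decoding of composed codes (see \cite{GI01} for example), the decoder also receives several candidate symbols in each coordinate. The largest rate attainable with long lists is known in both problems. It is much less clear how much of this rate must be given up when the list size is a given constant, and this is the subject of the present paper.

Let us fix some notation. A \emph{code} of length $n$ is a set $C\subseteq[q]^n$, where $[q]=\{1,\ldots,q\}$, and its \emph{rate} is $\log_q|C|/n$. For $1\le\ell<q$ let $\cY=\binom{[q]}{\ell}$. The distance from a word $x\in[q]^n$ to a sequence of lists $y\in\cY^n$ is $d(x,y)=|\{t:x_t\notin y_t\}|$. For $\ell=1$ we identify $\cY$ with $[q]$, and $d$ is the Hamming distance.

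\paragraph{Average-radius list-decoding and list-recovery.} Ordinary list-recovery forbids $L+1$ codewords whose largest distance from some $y$ is at most $rn$. The following version, studied for $\ell=1$ by Guruswami and Narayanan \cite{GN14}, uses the average distance instead.

\begin{definition}
A code $C\subseteq[q]^n$ is \emph{$(r,\ell,L)$ average-radius list-recoverable} if
$\sum_{i=1}^{L+1}d(x^i,y)>(L+1)rn$
for every $y\in\cY^n$ and all distinct $x^1,\ldots,x^{L+1}\in C$. For $\ell=1$ it is called \emph{$(r,L)$ average-radius list-decodable}.
\end{definition}

For $0<r<1-\ell/q$ the ordinary and the average-radius problems have the same capacity,
\begin{equation}\label{eq:h}
\capa=1-\frac{h(r)}{\ln q},\qquad\text{where}\qquad h(s)=(1-s)\ln\frac{\ell}{1-s}+s\ln\frac{q-\ell}{s}.
\end{equation}
For $\ell=1$ this is $1-h_q(r)$, where $h_q=h/\ln q$ is the $q$-ary entropy function. We write $\gap_{q,\ell}(r,L)$ for $\capa$ minus the limit superior, as $n\to\infty$, of the largest rate of an $(r,\ell,L)$ average-radius list-recoverable code of length $n$. A bound $\gap_{q,\ell}(r,L)\ge c/L$ says that codes of rate $\capa-\epsilon$ need lists of size at least $c/\epsilon$.

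\subsection{Summary of main results}

Goldberg, Shangguan and Tamo \cite{GST21} discuss the question of how the list size grows as the rate approaches capacity, for given $q$, $r$ and $\ell$. On one side, random coding \cite{ZP81,Eli91} gives
\begin{equation}\label{eq:random}
\gap_{q,1}(r,L)\le\frac{h_q(r)}{L}\qquad\text{and}\qquad\gap_{q,\ell}(r,L)\le\frac{\log_q\binom q\ell}{L}
\end{equation}
(see Proposition \ref{prop:random}). On the other side, Blinovsky \cite{Bli86} proved that binary codes of rate $\capa-\epsilon$ need lists of size $\Omega_r(\log(1/\epsilon))$, already for ordinary list-decoding. For the average-radius version, Guruswami and Narayanan \cite{GN14} raised this to $\Omega_r(\epsilon^{-1/2})$. Very recently Zhang and Shangguan \cite{ZS26} proved that $\gap_{q,1}(r,L)\ge c_{q,r}/L$ for some $c_{q,r}>0$, and they posed the following problem for $\ell=1$.

\begin{question}\label{que}
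What is the coefficient of $1/L$ in $\gap_{q,\ell}(r,L)$? Equivalently, what is the coefficient of $1/\epsilon$ in the optimal list size?
\end{question}

The constant $c_{q,r}$ of \cite{ZS26} tends to zero as $q\to\infty$, and also as $r\to1-1/q$, while the coefficient in \eqref{eq:random} stays bounded away from zero. In both regimes this left room for codes whose lists are shorter than those of random codes by an unbounded factor. We show that there are no such codes.

\paragraph{A Singleton-type bound at capacity.} By the Singleton-type bounds of \cite{ST20,GST21}, an $(r,L)$ list-decodable code with $r\le L/(L+1)$ has rate at most $1-r-r/L+o(1)$. The tight analogue for list-recovery was found in \cite{BCPZ26}. Since the capacity lies about $1/\log q$ below $1-r$, these bounds concern only lists of size $O(\log q)$. Theorem \ref{thm:singleton} below replaces $1-r$ by the capacity and keeps nearly all of the term $r/L$. It has the following consequence.

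\begin{theorem}\label{thm:large}
Let $r\in(0,1)$. For all $q>1/(1-r)$ and all $L\ge 2r/(1-r)$,
$$\gap_{q,1}(r,L)=\frac{r+O_r(1/\log q)}{L}.$$
\end{theorem}

The implied constant does not depend on $L$, so one may let $L\to\infty$ first. This answers Question \ref{que} for list-decoding up to a factor that tends to one as $q$ grows.

\paragraph{Random codes are nearly optimal at high noise.} Our main result concerns a fixed alphabet and a radius $r=(1-\ell/q)(1-\eta)$ with $\eta$ small, where the capacity is $\Theta(\eta^2)$. For $\ell=1$, Guruswami and Vadhan \cite{GV10} showed that positive rate requires $L=\Omega(\eta^{-2})$. For all $L$ well above this threshold we determine the gap up to a factor of about two.

\begin{theorem}\label{thm:main}
For all integers $q>\ell\ge1$ and every $\delta\in(0,1/2)$ there is $\gamma>0$ such that the following holds. If $r=(1-\ell/q)(1-\eta)$, $0<\eta\le\gamma$ and $L\ge1/(\gamma\eta^2)$, then
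$$\Big(\frac12-\delta\Big)\frac{\log_q\binom q\ell}{L}\le\gap_{q,\ell}(r,L)\le\frac{\log_q\binom q\ell}{L}.$$
\end{theorem}

For example, the best binary codes with radius $(1-\eta)/2$ and rate $\capa-\epsilon$ have list size between $(\frac12-o(1))/\epsilon$ and $(1+o(1))/\epsilon$, as $\eta\to0$ and $\epsilon/\eta^2\to0$. Random binary linear codes attain the upper estimate \cite{GLM22}. Hence in this regime nonlinear codes can improve on the list size of linear codes by a factor of at most $2+o(1)$.

The gap is nonincreasing in $L$ and at most $\capa$, so Theorem \ref{thm:main} gives its order of magnitude for every list size.

\begin{corollary}
Fix $q>\ell\ge1$. For all sufficiently small $\eta>0$ and all $L\ge1$, the gap at radius $r=(1-\ell/q)(1-\eta)$ is $\Theta_{q,\ell}(\min\{\eta^2,1/L\})$.
\end{corollary}

\paragraph{Methods.} The proofs in \cite{GN14,ZS26} place the center close to one codeword, which lets the other $L$ codewords lie slightly outside radius $r$. We use this idea for Theorem \ref{thm:large}, together with a pigeonhole argument over agreement sets in the spirit of \cite{AGL24}.

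At high noise one close codeword is not enough. The capacity has slope $O(\eta)$ as a function of $r$, so the distance saved on one codeword is worth only $O(\eta/L)$ in rate. We instead choose $\Theta(\eta^{-2})$ codewords in turn, and save a total relative distance of order $1/\eta$. The center is described by a distribution in each coordinate, and each chosen codeword moves these distributions by twice the Bayesian update. This is a discrete relative of Eldan's stochastic localization \cite{Eld13}. Since $L$ may be arbitrarily large, the choices must cost no rate at all. We arrange this with a positive semidefinite kernel, following Delsarte's method \cite{Del73} and the use of powers of an inner product in \cite{ZS26}.

\begin{remark}
All our lower bounds use the average-radius condition. We do not improve the known bounds for ordinary list-decoding over a fixed alphabet, where a lower bound polynomial in $1/\epsilon$ remains open. We also do not determine the coefficient in Question \ref{que} exactly for any fixed $q$ and $r$.
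\end{remark}

\subsection{Organization}
Section \ref{sec:prelim} collects notation and recalls the random coding bound. Section \ref{sec:singleton} contains the Singleton-type bound and the proof of Theorem \ref{thm:large}. Section \ref{sec:noise}, which is independent of Section \ref{sec:singleton}, proves Theorem \ref{thm:main}.

\section{Preliminaries and notations}\label{sec:prelim}
Superscripts number words and subscripts number coordinates. We put $N=|\cY|=\binom q\ell$. Entropy $H$ and mutual information $I$ are measured in nats. Distributions on $[q]$ are viewed as vectors in $\mathbb R^q$, whose standard basis is $(e_u)$. From now on $o(1)$ refers to $n\to\infty$ with all other parameters fixed.

Three properties of an $(r,\ell,L)$ average-radius list-recoverable code follow directly from the definition. At most $L$ of its words are within distance $rn$ of any $y$. It remains such a code when $L$ is increased. It also remains such a code when the alphabet is permuted separately in each coordinate.

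The next standard bound implies both inequalities in \eqref{eq:random}.

\begin{proposition}\label{prop:random}
For $0<r<1-\ell/q$ we have $\gap_{q,\ell}(r,L)\le(\log_qN-\capa)/L$.
\end{proposition}

\begin{proof}
Let $0<R<\capa-(\log_qN-\capa)/L$; if there is no such $R$, there is nothing to prove. Draw $M=\lceil q^{Rn}\rceil$ independent uniform words. By the Chernoff bound, $L+1$ given draws have total distance at most $(L+1)rn$ from a given $y$ with probability at most $q^{-(L+1)n\capa}$. The expected number of $(L+1)$-sets of draws for which such a $y$ exists is therefore at most $M^{L+1}N^nq^{-(L+1)n\capa}=o(M)$. Delete one draw from each of these sets. No word now occurs more than $L$ times, so for some outcome we obtain a code of size at least $M/(2L)$.
\end{proof}

\section{A Singleton-type bound at capacity}\label{sec:singleton}
In this section $\ell=1$ and $r_0=1-1/q$. For $0<s<r_0$ let
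$$\beta_q(s)=r_0\Big(1-\frac{1-h_q(s)}{1-s/r_0}\Big).$$
Since $s/r_0\le h_q(s)\le s+1/\log_2q$, we have
\begin{equation}\label{eq:beta}
0\le\beta_q(s)\le\frac{1}{(r_0-s)\log_2q}.
\end{equation}

\begin{theorem}\label{thm:singleton}
Let $r,s\in(0,r_0)$ and $L\ge1$ satisfy $Ls+\beta_q(s)<(L+1)r$. Then every $(r,L)$ average-radius list-decodable code $C\subseteq[q]^n$ has rate at most $1-h_q(s)+o(1)$.
\end{theorem}

\begin{proof}
Suppose that $|C|\ge q^{(1-h_q(s)+\delta)n}$ for a fixed $\delta>0$ and a large $n$. Put $a=\lceil(1-h_q(s))n\rceil$ and $m_0=a+(n-a)/q$.

\begin{claim}\label{claim:sphere}
There are $x^0\in C$ and an integer $m\ge m_0-1$ with the following property. If $\Omega$ is the set of words that agree with $x^0$ in exactly $m$ coordinates and $\Lambda=C\cap\Omega$, then
$$|\Lambda|\ge\frac{|C|q^{-a}}{(n+1)^2}\qquad\text{and}\qquad\frac{|\Lambda|}{|\Omega|}\ge\frac{|C|q^{-n}}{(n+1)^2}.$$
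\end{claim}

\begin{proof}
Consider the triples $(x,x',T)$ in which $x,x'\in C$ agree on the $a$-set $T\subseteq[n]$. By the Cauchy--Schwarz inequality there are at least $|C|^2\binom naq^{-a}$ of them. Choose one uniformly. Given $T$ and the common restriction to $T$, the words $x$ and $x'$ are independent and identically distributed, so they agree in any other coordinate with probability at least $1/q$. Their expected number of agreements is thus at least $m_0$, and it follows that they have at least $m_0-1$ agreements with probability at least $1/n$. Fixing the most likely such number $m$, and then the most likely $x=x^0$, gives
$$|\Lambda|\binom ma\ge\frac{|C|}{(n+1)^2}\binom naq^{-a}.$$
The first inequality follows from $m\le n$. The second follows from $|\Omega|\binom ma\le\binom naq^{n-a}$, whose right side counts all pairs consisting of a word and an $a$-set on which it agrees with $x^0$.
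\end{proof}

By the claim, $\Lambda$ is exponentially large. If $m\ge(1-s)n$, then $x^0$ and $L$ other words of $\Lambda$ have total distance at most $Lsn<(L+1)rn$ from $x^0$, a contradiction.

Now let $m<(1-s)n$. Put $\eta=1-s/r_0$ and define $\rho$ by $m/n=1/q+r_0\rho\eta$. Then $\rho<1$. From $m\ge m_0-1$ we get $\rho\eta\ge1-h_q(s)-o(1)$, so $\rho>0$ and $r_0(1-\rho)\le\beta_q(s)+o(1)$.

Form a random word $Y$ from $x^0$ by keeping each symbol with probability $\rho$ and redrawing it uniformly otherwise. Form $X$ from $Y$ in the same way, with $\eta$ in place of $\rho$. The number of agreements between $X$ and $x^0$ is binomial with mean $m$, so $\Pr[X\in\Omega]\ge1/(n+1)$. Let $\mathcal G$ be the event that $d(x^0,Y)$ and $d(X,Y)$ are within $n^{2/3}$ of their means, which are $r_0(1-\rho)n$ and $sn$. It fails with probability $e^{-\Omega(n^{1/3})}$. The Hamming isometries that fix $x^0$ preserve this experiment and act transitively on $\Omega$. Hence
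$$\Pr[X\in\Lambda,\ \mathcal G]=\frac{|\Lambda|}{|\Omega|}\Pr[X\in\Omega,\ \mathcal G]\ge q^{(\delta-h_q(s))n-o(n)}.$$
Every pair $(x,y)$ allowed by $\mathcal G$ satisfies $\Pr[X=x\mid Y=y]\le q^{-h_q(s)n+o(n)}$. So some $y$ with $d(x^0,y)\le\beta_q(s)n+o(n)$ has $q^{\delta n-o(n)}$ words of $\Lambda$ within distance $sn+o(n)$. Any $L$ of them, together with $x^0$, have total distance at most $(Ls+\beta_q(s)+o(1))n<(L+1)rn$ from $y$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
The upper bound follows from \eqref{eq:random}. For the lower bound we may assume that $q$ is large in terms of $r$, because the gap is nonnegative. By \eqref{eq:beta}, for $s\le(1+r)/2$ we have $\beta_q(s)\le\beta:=4/((1-r)\log_2q)<r/2$. Take $s=r+(r-2\beta)/L$, which lies in $(r,(1+r)/2]$. Theorem \ref{thm:singleton} and the concavity of $h_q$ give
$$\gap_{q,1}(r,L)\ge h_q(s)-h_q(r)\ge\frac{r-2\beta}{L}\,\log_q\frac{(q-1)(1-r)}{1+r}=\frac{r-O_r(1/\log q)}{L}.\qedhere$$
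\end{proof}

\section{Random codes are nearly optimal at high noise}\label{sec:noise}
In this section we prove the lower bound in Theorem \ref{thm:main}. The integers $q>\ell\ge1$ are fixed, and the constants in $O(\cdot)$ depend only on them unless stated otherwise.

\subsection{Two lemmas on type classes}
Fix words $x^1,\ldots,x^j$, where $j$ does not grow with $n$. Let $t$ be uniform in $[n]$ and put $Z=(x^1_t,\ldots,x^j_t)$. A \emph{class} for $Z$ is the set of all words $x$ for which $(Z,x_t)$ has a given joint distribution. Whenever a nonempty set $\Lambda$ lies in a class, we write $(Z,X)$ for a pair with that distribution. There are polynomially many classes, and a class has size $e^{nH(X|Z)+o(n)}$ (see \cite{CK11}).

The first lemma is the Elias--Bassalygo averaging argument inside a class.

\begin{lemma}\label{lem:cover}
Let $\Lambda$ be a nonempty subset of a class for $Z$, and let $Y$ be a $\cY$-valued random variable jointly distributed with $(Z,X)$. Then there is $y\in\cY^n$ such that the distribution of $(Z,y_t)$ is within $o(1)$ of that of $(Z,Y)$, and at least $|\Lambda|e^{-nI(X;Y|Z)-o(n)}$ words $x\in\Lambda$ satisfy $d(x,y)\le n\Pr[X\notin Y]$.
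\end{lemma}

\begin{proof}
For each $(z,u)$, round the numbers $n\Pr[Z=z,X=u,Y=S]$ down to integers and give the remainder to one set $S\ni u$. This preserves the distribution of $(Z,X)$ and does not increase $\Pr[X\notin Y]$. It changes the joint distribution, and hence the mutual information, by $o(1)$. Each $x\in\Lambda$ now has $e^{nH(Y|Z,X)+o(n)}$ sequences $y$ for which $(Z,x_t,y_t)$ is distributed as $(Z,X,Y)$. All these sequences belong to one set of size $e^{nH(Y|Z)+o(n)}$, and the lemma follows by averaging over that set.
\end{proof}

The second lemma selects a codeword and refines the class by it. The refined set does at least as well, for a given linear objective, as any prescribed coupling would do in the whole class. In addition, it is not much smaller than the original set. Call a symmetric matrix $A$ \emph{conditionally positive} if $f^TAf\ge0$ whenever the entries of $f$ sum to zero.

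\begin{lemma}\label{lem:split}
Fix $a\ge b>0$. Let $\Lambda$ be a nonempty subset of a class for $Z$, and let $P_z$ be the distribution of $X$ given $Z=z$. For each $z$ let $A_z$ be a conditionally positive $q\times q$ matrix with entries in $[-a,a]$. Let $U^*$ and $X^*$ both have distribution $P_z$ given $Z=z$, and suppose that
$$c:=\E A_Z(U^*,X^*)-\E\,P_Z^TA_ZP_Z\le b.$$
Then there are $x'\in\Lambda$ and a nonempty $\Lambda'\subseteq\Lambda$ lying in a class for $(Z,U)$, where $U=x'_t$, such that
\begin{align}
\frac1n\ln\frac{|\Lambda'|}{|\Lambda|}+\E A_Z(U,X)&\ge\E A_Z(U^*,X^*)-I(U^*;X^*|Z)-o(1),\label{eq:split1}\\
\frac1n\ln\frac{|\Lambda'|}{|\Lambda|}&\ge-b\ln\frac{2ea}{b}-o(1).\label{eq:split2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Omega\supseteq\Lambda$ be the class, and let $z_t$ be the value of $Z$ at coordinate $t$. For $x',x\in\Omega$ put
$$K(x',x)=\sum_{t=1}^n(e_{x'_t}-P_{z_t})^TA_{z_t}(e_{x_t}-P_{z_t})=\sum_{t=1}^nA_{z_t}(x'_t,x_t)-n\,\E\,P_Z^TA_ZP_Z.$$
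The first expression shows that $K$ is positive semidefinite, and the second that $|K|\le2an$. By the Schur product theorem, all entrywise powers of $K$ are positive semidefinite.

Let $D$ be the least odd integer with $D\ge bn$, and let $p(w)=\sum_{i=0}^Dw^i/i!$. Since $D$ is odd, Taylor's theorem gives $p(w)\le e^w$ for every real $w$. Also $p(w)\le(2a/b)^De^{bn}$ for $|w|\le2an$, by comparing the series term by term.

Let $\bar p$ be the average of $p(K(x',x))$ over $\Omega^2$. We claim that
\begin{equation}\label{eq:pbar}
\bar p\ge1\qquad\text{and}\qquad\bar p\ge e^{n(c-I(U^*;X^*|Z))-o(n)}.
\end{equation}
Every power of $K$ has a nonnegative average. This gives the first bound, and therefore also the second if $c\le n^{-1/2}$. Otherwise let $m\le D$ be the largest even integer not exceeding $cn$. For each $z$, the table of numbers $n\Pr[Z=z,U^*=u,X^*=v]$ has integer row and column sums, so its entries can be rounded to adjacent integers without changing these sums. A fraction $e^{-nI(U^*;X^*|Z)-o(n)}$ of the pairs in $\Omega^2$ realize the rounded tables. For these pairs $K$ differs from $m$ by an amount bounded independently of $n$, so $K^m/m!=e^{cn-o(n)}$. As $K^m\ge0$ everywhere, \eqref{eq:pbar} follows.

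The matrix with entries $p(K(x',x))$ is positive semidefinite. Its row sums are equal, because the coordinate permutations that preserve $Z$ act transitively on $\Omega$. Subtracting $\bar p$ from every entry therefore leaves it positive semidefinite, and so its average over $\Lambda^2$ is at least $\bar p$. Choose $x'\in\Lambda$ with $\sum_{x\in\Lambda}p(K(x',x))\ge\bar p|\Lambda|$, and partition $\Lambda$ by the classes for $(Z,x'_t)$. The function $K(x',\cdot)$ is constant on each part, so some part $\Lambda'$ satisfies $|\Lambda'|\,p(K)\ge\bar p\,|\Lambda|e^{-o(n)}$. Now \eqref{eq:split1} follows from $p(K)\le e^K$ and the second bound in \eqref{eq:pbar}, and \eqref{eq:split2} follows from $p(K)\le(2a/b)^De^{bn}$ and the first.
\end{proof}

\subsection{Updating a distribution on centers}
Put $\alpha=\ell/q$ and $r=(1-\alpha)(1-\eta)$, where $\eta$ is small. For $0<\xi<1$ define a channel from $\cY$ to $[q]$ by
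$$W_\xi(u|S)=\frac{1-\xi}{q}+\frac{\xi}{\ell}\,\one[u\in S].$$
Its output lies in $S$ with probability $\alpha+(1-\alpha)\xi$, which equals $1-r$ for $\xi=\eta$.

Let $\pi$ be a distribution on $\cY$. Denote by $\mu_\pi$ and $\Gamma_\pi$ the mean and the covariance matrix of the vector $(\one[u\in S]/\ell)_{u\in[q]}$ for $S\sim\pi$, and put
$$Q_\pi(u)=\sum_S\pi(S)W_\eta(u|S)=\frac{1-\eta}q+\eta\mu_\pi(u),\qquad\nu(\pi)=\operatorname{tr}\Gamma_\pi=\frac1\ell-\|\mu_\pi\|_2^2.$$
After observing the output $u$, Bayes' rule would multiply $\pi(S)$ by $W_\eta(u|S)/Q_\pi(u)$. We move twice as far, and define
$$\pi^u(S)=\pi(S)\Big(\frac{2W_\eta(u|S)}{Q_\pi(u)}-1\Big)=\pi(S)\Big(1+\frac{2\eta}{Q_\pi(u)}\Big(\frac{\one[u\in S]}{\ell}-\mu_\pi(u)\Big)\Big).$$
This is a distribution, $\pi^u(S)=(1+O(\eta))\pi(S)$, and $\sum_uQ_\pi(u)\pi^u=\pi$. We write $\pi(S\ni u)$ for the probability under $\pi$ that $S$ contains $u$.

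\begin{lemma}\label{lem:update}
Let $\pi$ have full support, and write $Q=Q_\pi$ and $\nu=\nu(\pi)$. Then the following hold.
\begin{enumerate}
\item[(a)] $\ln(\pi^u(S)/\pi(S))=2q\eta\,(\one[u\in S]/\ell-\mu_\pi(u))+O(\eta^2)$.
\item[(b)] $\sum_uQ(u)\,\pi(S\ni u)=1-r-\eta\ell\nu$ and $\sum_uQ(u)\,\pi^u(S\ni u)=1-r+\eta\ell\nu$.
\item[(c)] $H(\pi)-\sum_uQ(u)H(\pi^u)=2q\eta^2\nu+O(\eta^3)$, and $H(\pi^u)-H(\pi)=O(\eta)$ for each $u$.
\item[(d)] $H(\pi)=O(\sqrt\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $Q(u)=1/q+O(\eta)$. The first sum in (b) equals $(1-\eta)\alpha+\eta\ell\|\mu_\pi\|_2^2$, and the second exceeds it by $2\eta\ell\operatorname{tr}\Gamma_\pi$. The first difference in (c) is $\sum_uQ(u)D_{\mathrm{KL}}(\pi^u\|\pi)$, which expands to $2\eta^2\sum_u\Gamma_\pi(u,u)/Q(u)+O(\eta^3)$. The other assertion in (c) follows from $\pi^u=(1+O(\eta))\pi$. For (d), let $S,S'\sim\pi$ be independent. Then $\ell^2\nu=\E|S\triangle S'|/2\ge\Pr[S\ne S']\ge1-\max\pi$, while $H(\pi)=O(\sqrt{1-\max\pi})$.
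\end{proof}

The next lemma shows that the update fits Lemma \ref{lem:split}, with a nonnegative right side in \eqref{eq:split1}. This holds for every distribution $P$, not only for $P=Q_\pi$.

\begin{lemma}\label{lem:kernel}
Let $\min\pi\ge\theta>0$, and let $\eta$ be sufficiently small in terms of $q,\ell,\theta$. Then $A(u,v)=\ln(Q_{\pi^u}(v)/Q_\pi(v))$ is a conditionally positive matrix with entries $O(\eta^2)$. Moreover, every distribution $P$ on $[q]$ has a coupling $(U^*,X^*)$ with itself such that
$$\E A(U^*,X^*)\ge I(U^*;X^*)\qquad\text{and}\qquad\E A(U^*,X^*)-P^TAP=O(\eta^4).$$
\end{lemma}

\begin{proof}
Write $Q=Q_\pi$. The definitions give $A(u,v)=\ln(1+\kappa(u,v))$, where
$$\kappa(u,v)=\frac{2\eta^2\,\Gamma_\pi(u,v)}{Q(u)Q(v)}.$$
The matrix $\kappa$ is symmetric, and $\kappa Q=0$ because the rows of $\Gamma_\pi$ sum to zero.

Let $f\ne0$ have zero sum, and put $g(u)=f(u)/Q(u)$. As $g$ takes both signs, $\max g-\min g\ge\|f\|_\infty$. There are two sets in $\cY$ that differ by exchanging a maximizer of $g$ for a minimizer, and each has probability at least $\theta$. Hence
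\begin{equation}\label{eq:psd}
f^T\kappa f=2\eta^2\Var_{S\sim\pi}\Big(\frac1\ell\sum_{u\in S}g(u)\Big)\ge\frac{\theta\eta^2}{\ell^2}\|f\|_\infty^2.
\end{equation}
Since $A=\kappa+O(\eta^4)$ entrywise, $A$ is conditionally positive.

Now take $f=P-Q$, so that $\kappa P=\kappa f$. Put
$$w(u,v)=(\kappa f)(u)+(\kappa f)(v)-f^T\kappa f,\qquad\hat\kappa=\kappa-w.$$
Then $w=O(\eta^2\|f\|_\infty)$, $P^TwP=f^T\kappa f$ and $\hat\kappa P=0$. Thus $P(u)P(v)(1+\hat\kappa(u,v))$ is a coupling of $P$ with itself. For this coupling, the inequality $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$ gives
$$\E A(U^*,X^*)-I(U^*;X^*)=\E\ln\Big(1+\frac{w(U^*,X^*)}{1+\hat\kappa(U^*,X^*)}\Big)\ge f^T\kappa f-O(\eta^4\|f\|_\infty^2),$$
which is nonnegative by \eqref{eq:psd}. The last assertion holds because $\hat\kappa$ and $A$ both have entries $O(\eta^2)$.
\end{proof}

Let $\Lambda$ lie in a class for $Z$. A \emph{model} is a choice of a distribution $\pi_z$ on $\cY$ for each value $z$ of $Z$. Its \emph{score} and \emph{bias} are
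$$\Phi(\Lambda,\pi)=\frac1n\ln|\Lambda|+\E\ln Q_{\pi_Z}(X)+h(r),\qquad\bias(\Lambda,\pi)=\E\frac1{Q_{\pi_Z}(X)}-q,$$
with $h$ as in \eqref{eq:h}. The next lemma, combined with Lemma \ref{lem:cover}, turns a model with small bias and positive score into a center with exponentially many nearby words.

\begin{lemma}\label{lem:center}
Let $\eta$ and $\zeta>0$ be sufficiently small in terms of $q,\ell,\theta$. Suppose that $\min\pi_z\ge\theta/4$ for all $z$, that $|\bias(\Lambda,\pi)|\le\zeta\eta^2$, and that $0\le\sigma\le\zeta\eta$. Then there is $\xi=(1+O(\zeta))\eta$ such that
\begin{equation}\label{eq:Y}
\pi'_z=\frac\eta\xi\,\pi_z+\Big(1-\frac\eta\xi\Big)\frac1N,\qquad\Pr[Y=S\mid Z=z,X=u]=\frac{\pi'_z(S)W_\xi(u|S)}{Q_{\pi_z}(u)}
\end{equation}
define distributions, $\Pr[X\notin Y]=r+\sigma$, and
$$\frac1n\ln|\Lambda|-I(X;Y|Z)\ge\Phi(\Lambda,\pi)+h(r+\sigma)-h(r).$$
\end{lemma}

\begin{proof}
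For $\xi=(1+O(\zeta))\eta$ the vector $\pi'_z$ is positive and sums to one, and $\sum_S\pi'_z(S)W_\xi(u|S)=Q_{\pi_z}(u)$. So $Y$ is well defined. The same identity gives $\pi'_z(S\ni u)=\ell\,(Q_{\pi_z}(u)-(1-\xi)/q)/\xi$, and therefore
$$\Pr[X\in Y]=\big(\alpha+(1-\alpha)\xi\big)\Big(1-\frac{1-\xi}{q\xi}\bias(\Lambda,\pi)\Big).$$
The right side is continuous in $\xi$ and equals $\alpha+(1-\alpha)\xi+O(\zeta\eta)$ on $[\eta/2,2\eta]$. It therefore takes the value $1-r-\sigma$ at some $\xi=(1+O(\zeta))\eta$. For this $\xi$,
$$I(X;Y|Z)\le\E\ln\frac{\Pr[Y\mid Z,X]}{\pi'_Z(Y)}=\E\ln W_\xi(X|Y)-\E\ln Q_{\pi_Z}(X).$$
Finally, with $s=r+\sigma$ and $w=\alpha+(1-\alpha)\xi$, we have
$$\E\ln W_\xi(X|Y)=(1-s)\ln\frac w\ell+s\ln\frac{1-w}{q-\ell}\le-h(s).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The upper bound is \eqref{eq:random}. For the lower bound, we choose $T\ge1$ large in terms of $q,\ell,\delta$, then $\theta\in(0,1/N)$ small in terms of these, and then $\gamma$ small in terms of all of them. Put
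$$k=\Big\lceil\frac T{\eta^2}\Big\rceil,\qquad\epsilon=\Big(\frac12-\delta\Big)\frac{\ln N}L,\qquad\epsilon_1=\epsilon+\eta^3,\qquad\Delta=24\sqrt{\epsilon_1},\qquad\zeta=\gamma^{1/3}.$$
The assumptions on $\eta$ and $L$ give $k\le L$, $\epsilon_1=O(\gamma\eta^2)$ and $\Delta=O(\sqrt\gamma\,\eta)$.

Suppose for contradiction that for arbitrarily large $n$ there is an $(r,\ell,L)$ average-radius list-recoverable code $C\subseteq[q]^n$ with $\frac1n\ln|C|\ge\ln q-h(r)-\epsilon$. Lemma \ref{lem:center} with $\sigma=0$ and Lemma \ref{lem:cover} show that for every $\Lambda\subseteq C$ lying in a class,
\begin{equation}\label{eq:flat}
\min_{z,S}\pi_z(S)\ge\theta/4\ \text{ and }\ |\bias(\Lambda,\pi)|\le\zeta\eta^2\quad\Longrightarrow\quad\Phi(\Lambda,\pi)\le o(1).
\end{equation}

We will choose codewords $x^1,\ldots,x^k$. Write $U_j=x^j_t$ and $Z_j=(U_1,\ldots,U_j)$, where $t$ is uniform in $[n]$. Define models $\pi_j$, each a function of $Z_j$, as follows. The distribution $\pi_0$ is uniform. Call a coordinate \emph{active} at time $j$ if $\min\pi_j\ge\theta$ there, and \emph{frozen} otherwise. Put $\pi_{j+1}=\pi_j^{U_{j+1}}$ on active coordinates and $\pi_{j+1}=\pi_j$ on frozen ones. A frozen coordinate stays frozen, and $\min\pi_j\ge\theta/2$ everywhere. Let $Q_j=Q_{\pi_j}$.

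\begin{claim}\label{claim:process}
We may assume that there are sets $C\supseteq\Lambda_0\supseteq\cdots\supseteq\Lambda_k$ and words $x^j\in\Lambda_{j-1}\setminus\Lambda_j$ with the following properties. Each $\Lambda_j$ is nonempty and lies in a class for $Z_j$. If $P_j$ denotes the conditional distribution of $X$ given $Z_j$ in that class, then
\begin{equation}\label{eq:inv}
\Phi(\Lambda_j,\pi_j)\ge-\epsilon-o(1)\qquad\text{and}\qquad\E\|P_j-Q_j\|_1\le\Delta.
\end{equation}
\end{claim}

\begin{proof}
Fix a composition in which each symbol occurs $n/q+O(1)$ times. After permuting the alphabet suitably in each coordinate, we may assume by averaging that $|C|e^{-o(n)}$ codewords have this composition. They form $\Lambda_0$, and \eqref{eq:inv} holds for $j=0$.

Given $\Lambda_j$, apply Lemma \ref{lem:split} to it. On active coordinates use the matrices and couplings of Lemma \ref{lem:kernel}, with $P=P_j$. On frozen coordinates use the zero matrix and the independent coupling. We may take $a=c_1\eta^2$ and $b=c_1\eta^4$ for a constant $c_1=c_1(q,\ell)$. Let $x^{j+1}$ and $\Lambda_{j+1}$ be the resulting word and set. In every coordinate $\ln Q_{j+1}(X)=\ln Q_j(X)+A_{Z_j}(U_{j+1},X)$, so \eqref{eq:split1} gives
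$$\Phi(\Lambda_{j+1},\pi_{j+1})\ge\Phi(\Lambda_j,\pi_j)-o(1).$$
This proves the first part of \eqref{eq:inv}, since the number of steps does not depend on $n$.

For the second part, regard the old model $\pi_j$ as a model for $\Lambda_{j+1}$. The distribution of $(Z_j,X)$ is unchanged, so \eqref{eq:split2} and the induction hypothesis give
\begin{gather*}
\Phi(\Lambda_{j+1},\pi_j)\ge-\epsilon-O(\eta^4\ln(1/\eta))-o(1)\ge-\epsilon_1,\\
\bias(\Lambda_{j+1},\pi_j)=\E\sum_u(P_j(u)-Q_j(u))\Big(\frac1{Q_j(u)}-q\Big)=O(\eta\Delta).
\end{gather*}
Let $d=\E\|P_{j+1}-Q_j\|_1$, and suppose that $d\ge\Delta/2$. We will perturb the model so that it violates \eqref{eq:flat}. For each value of $Z_{j+1}$, let $s(u)$ be the sign of $P_{j+1}(u)-Q_j(u)$, and put $g(u)=s(u)-\sum_vQ_j(v)s(v)$. Then $|g|\le2$ and $\E g(X)=d$. Set
$$\lambda=\frac{4\epsilon_1}d\le\frac{\sqrt{\epsilon_1}}3,\qquad\tilde Q(u)=Q_j(u)(1+\lambda g(u)).$$
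The linear map $\pi\mapsto\mu_\pi$ sends the zero-sum vectors on $\cY$ onto the zero-sum vectors on $[q]$, as one sees from pairs of sets that differ by an exchange. Hence $\tilde Q=Q_{\tilde\pi}$ for a model $\tilde\pi=\pi_j+O(\lambda/\eta)$. Since $\lambda/\eta=O(\sqrt\gamma)$, we have $\min\tilde\pi\ge\theta/4$. Also $1/\tilde Q=1/Q_j-q\lambda g+O(\lambda\eta+\lambda^2)$, so
$$\bias(\Lambda_{j+1},\tilde\pi)=O(\eta\Delta+\lambda d+\lambda\eta+\lambda^2)=O(\sqrt\gamma\,\eta^2).$$
Thus \eqref{eq:flat} applies to $\tilde\pi$. But $\Phi(\Lambda_{j+1},\tilde\pi)\ge-\epsilon_1+\lambda d-4\lambda^2\ge2\epsilon_1$, a contradiction.

Therefore $d<\Delta/2$. Since $\|Q_{j+1}-Q_j\|_1=O(\eta^2)$ and $\Delta\ge24\eta^{3/2}$, the second part of \eqref{eq:inv} follows. Finally, if $x^{j+1}$ belonged to $\Lambda_{j+1}$, then $P_{j+1}$ would be a point mass in every coordinate, contrary to what we have just proved.
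\end{proof}

The words $x^1,\ldots,x^k$ are distinct and lie outside $\Lambda_k$. We next show that they are unusually close to a center drawn from $\pi_k$. Let $m_j(S)$ be the number of indices $i\le j$ with $U_i\in S$, and put
$$M_j=\E\sum_S\pi_j(S)m_j(S),\qquad G=\frac{\ell\ln N}{2q\eta}.$$

\begin{claim}\label{claim:saving}
$M_k\ge k(1-r)+(1-\delta/2)G$.
\end{claim}

\begin{proof}
Since $x^{j+1}\in\Lambda_j$, the distribution of $U_{j+1}$ given $Z_j$ is $P_j$. So by \eqref{eq:inv}, every function $F$ with $|F|\le B$ satisfies
\begin{equation}\label{eq:transfer}
\Big|\E F(Z_j,U_{j+1})-\E\sum_uQ_j(u)F(Z_j,u)\Big|\le B\Delta.
\end{equation}

\medskip\noindent\textbf{Few coordinates freeze.}
Fix $S$. Each increment $\ln\pi_{j+1}(S)-\ln\pi_j(S)$ is $O(\eta)$. Its conditional mean given $Z_j$ is $O(\eta^2+\eta\|P_j-Q_j\|_1)$, because $\sum_uQ_\pi(u)\pi^u=\pi$. Splitting the sum of the increments into their conditional means and a martingale gives
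$$\E|\ln\pi_k(S)|=O(1+k\eta^2+k\eta\Delta+\eta\sqrt k)=O(T).$$
By Markov's inequality, the fraction of coordinates frozen at time $k$ is $\varphi=O(T/\ln(1/\theta))$.

\medskip\noindent\textbf{Almost all the entropy is spent.}
Let $V_j=\E[\nu(\pi_j)\one[\text{active at time }j]]$. By Lemma \ref{lem:update}(c) and \eqref{eq:transfer}, $\E H(\pi_j)-\E H(\pi_{j+1})=2q\eta^2V_j+O(\eta^3+\eta\Delta)$. Hence for every $i\le k$,
\begin{equation}\label{eq:entropy}
2q\eta^2\sum_{j<i}V_j=\ln N-\E H(\pi_i)+O(T\sqrt\gamma).
\end{equation}
The case $i=k$ shows that $V_i=O(1/T)$ for some $i<k$. For that $i$ we have $\E\nu(\pi_i)=O(1/T+\varphi)$, so $\E H(\pi_i)=O(\sqrt{1/T+\varphi})$ by Lemma \ref{lem:update}(d). As all $V_j$ are nonnegative, \eqref{eq:entropy} yields
\begin{equation}\label{eq:spent}
2q\eta^2\sum_{j<k}V_j\ge\ln N-O\big(\sqrt{1/T+\varphi}+T\sqrt\gamma\big).
\end{equation}

\medskip\noindent\textbf{The entropy is converted into agreement.}
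We have
$$M_{j+1}-M_j=\E\sum_S(\pi_{j+1}(S)-\pi_j(S))\,m_j(S)+\E\,\pi_{j+1}(S\ni U_{j+1}).$$
Put $B=T+\ln(1/\theta)$. A coordinate that is active at time $j$ was updated at all earlier times. Summing Lemma \ref{lem:update}(a) over these times shows that in such a coordinate
$$\frac{2q\eta}\ell\,(m_j(S)-m_j(S'))=\ln\frac{\pi_j(S)}{\pi_j(S')}+O(j\eta^2)=O(B)$$
for all $S,S'$. Since $\pi_j^u-\pi_j$ has zero sum and entries $O(\eta)$, the function $u\mapsto\sum_S(\pi_j^u(S)-\pi_j(S))m_j(S)$ is $O(B)$ there. Its mean under $Q_j$ is zero, and frozen coordinates contribute nothing. So the first term of $M_{j+1}-M_j$ is $O(B\Delta)$ by \eqref{eq:transfer}.

By Lemma \ref{lem:update}(b), \eqref{eq:transfer} and $\ell\nu\le1$, the second term is at least $1-r+\eta\ell V_j-\eta\varphi-\Delta$. Summing over $j$ and using \eqref{eq:spent}, we obtain
$$M_k\ge k(1-r)+\frac{\ell}{2q\eta}\Big(\ln N-O\big(\sqrt{1/T+\varphi}+T\varphi+BT\sqrt\gamma\big)\Big).$$
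Our order of choosing $T$, $\theta$ and $\gamma$ makes the error term smaller than $(\delta/2)\ln N$.
\end{proof}

It remains to share the saving among the other codewords of a list. Put $\sigma=(1-\delta)G/L$, so that $\sigma=O(\gamma\eta)$. By \eqref{eq:inv} we have $\bias(\Lambda_k,\pi_k)=O(\eta\Delta)$, as in the proof of Claim \ref{claim:process}. Hence Lemma \ref{lem:center} applies to $\Lambda_k$, $\pi_k$ and $\sigma$. Let $\xi$, $\pi'$ and $Y$ be as in \eqref{eq:Y}.

Since $W_\xi(u|S)/Q_k(u)=1+O(\eta)$, we have
$$\Pr[Y=S\mid Z_k]=\pi'(S)\big(1+O(\eta\|P_k-Q_k\|_1)\big).$$
The average of $m_k(S)$ over all $S\in\cY$ is $k\alpha$. Therefore
$$\sum_{j=1}^k\Pr[U_j\in Y]=\E\,m_k(Y)=k\alpha+\frac\eta\xi(M_k-k\alpha)+O(k\eta\Delta).$$
Claim \ref{claim:saving} bounds $M_k-k\alpha$ from below by $k(1-\alpha)\eta+(1-\delta/2)G$, which is $O(T/\eta)$. As $\eta/\xi=1+O(\zeta)$, it follows that
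$$\sum_{j=1}^k\Pr[U_j\in Y]\ge k(1-r)+(1-\delta/2)G-O(\zeta T/\eta)>k(1-r)+(1-\delta)G.$$

Let $y$ be the center that Lemma \ref{lem:cover} provides for $\Lambda_k$ and $Y$. For large $n$ the last inequality gives
\begin{equation}\label{eq:special}
\sum_{j=1}^kd(x^j,y)\le(kr-L\sigma)n.
\end{equation}
By Lemma \ref{lem:center} and \eqref{eq:inv}, the number of words of $\Lambda_k$ within distance $(r+\sigma)n$ of $y$ is at least
$$\exp\big(n(h(r+\sigma)-h(r)-\epsilon)-o(n)\big).$$
The function $h$ is concave, and its derivative at $(1-\alpha)(1-\eta')$ is $\ln\big(1+\frac{q\eta'}{\ell(1-\eta')}\big)$. The point $r+\sigma$ corresponds to $\eta'=(1-O(\gamma))\eta$, so
$$h(r+\sigma)-h(r)\ge(1-O(\gamma))\frac{q\eta}\ell\,\sigma=(1-O(\gamma))(1-\delta)\frac{\ln N}{2L}>\epsilon.$$
Thus there are exponentially many such words. Choose $L+1-k$ of them. Together with $x^1,\ldots,x^k$ they form $L+1$ distinct codewords, and by \eqref{eq:special} their total distance from $y$ is at most
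$$\big(kr-L\sigma+(L+1-k)(r+\sigma)\big)n\le(L+1)rn.$$
This contradicts the assumption on $C$. Hence $\gap_{q,\ell}(r,L)\ge\epsilon/\ln q$, which is the lower bound in Theorem \ref{thm:main}.\qed

\end{document}
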